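\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\large\bf FRACTIONAL PERIOD OF THE PERSISTENT CURRENT\\
ON A DISORDERED MULTICHANNEL RING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The persistent current of $N$ strongly repelling electrons, $M$ of them with
spin down, was found by Kusmartsev to have the flux period $M/N$. That result
concerns the clean Hubbard ring at first order in $\alpha=V_F/U$. We prove this
periodicity, with explicit errors, for every realization of the disorder, any
number of channels and any temperature, without integrability or perturbation
theory. The key is that a flux shift by $M/N$ is exactly equivalent to a phase
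$2\pi/N$ for each passage of one electron past another of opposite spin. At fixed
density the errors, relative to the free-electron current, vanish at strong
coupling uniformly in the size of the ring. For $M/N$ with denominator $q$ the
period is $1/q$, the current is bounded at strong coupling by $1/q$ of the
free-electron value, and at positive temperature the error is exponentially
small. We also prove that, as $U\to\infty$ on a finite single-channel ring,
disorder changes the envelope of the oscillation only by a scale factor, and
that for $M=N/2$ this envelope does not flatten as $N$ grows.
\end{abstract}

The size of the persistent currents first measured in metallic and semiconductor
rings \cite{early} raised the question of how repulsion and disorder act together.
Later measurements on metals agree with the theory of diffusing free electrons
\cite{later}. The strongly interacting problem has become relevant again with
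rings of cold fermions \cite{cold}, in which interactions, barriers and spin
populations can be controlled.

At infinite repulsion $U$, electrons on a single-channel ring cannot pass each
other. They move as a ``train'', and the ground state energy has the period $1/N$
in units of the flux quantum \cite{oneN}. This remains true with disorder
\cite{EB}. At finite $U$ the electrons exchange spins. Kusmartsev
\cite{Kfine,K96} expanded the Bethe equations of the clean ring to first order in
$\alpha=V_F/U$, where $V_F=tN/L$. Evaluating the current for particular
populations, he found the period $M/N$. He argued qualitatively that the effect
should survive disorder and extend to multichannel rings.

The later work known to us treats limiting cases or small systems. Seidel and Lee
\cite{SL} related the half-flux period of a clean $t$-$J$-$J'$ ring, at first order
in the exchange, to the momenta $0$ and $\pi$ of the underlying spin chain. Theirs
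is the closest physical picture to the one used here. Periods that depend on the
channel fillings were predicted for a tunnelling Wigner crystal \cite{KK}. Clean
rings were studied with more spin components \cite{SUN} and at finite temperature
\cite{PA}, and a single barrier was studied for a few particles \cite{barrier}.
Recently the flux was related to an anyonic exchange phase for one minority
particle in the limit of infinite repulsion \cite{anyon}. The difficulty at
finite $U$ is that disorder destroys both the Bethe ansatz and momentum
conservation. Moreover, on a large ring the exchange energy exceeds the level
spacing, so an expansion about $U=\infty$ is not controlled.

We avoid the expansion altogether. Consider a ring of $L\ge3$ slices, each with
$d$ one-electron states (channel and spin). The states are of two kinds, marked
and unmarked, for example spin down and spin up. Slice $x$ holds $m_x$ marked and
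$\bar m_x$ unmarked electrons, and $n_x=m_x+\bar m_x$. At flux $f$ the Hamiltonian is
\begin{equation}
\begin{split}
H(f)&=-\sum_x\big(e^{2\pi if/L}c^\dagger_{x+1}t_xc_x+{\rm h.c.}\big)+H_0,\\
H_0&=\sum_xc_x^\dagger w_xc_x+\frac U2\sum_xn_x(n_x-1)+V .
\end{split}
\label{H}
\end{equation}
Here $t_x$ and $w_x=w_x^\dagger$ are arbitrary $d\times d$ matrices that do not mix
the two kinds, with $\|t_x\|\le t$ and $\|w_x\|\le W$. They may scatter electrons
between channels. The term $V$ is any function of the $m_x,\bar m_x$ that changes
by at most $W$ when one electron is moved.

We fix the total number $N$ and the marked number $M$, with $0<M<N$. Let $F(f)$ be
the free energy at temperature $T$, or the ground state energy if $T=0$. The
current is $I=-dF/df$. We write
\[
\nu=\frac MN,\qquad g=\gcd(M,N),\qquad q=\frac Ng,\qquad n=\frac NL,\qquad
I_0=\frac{4\pi^2tN}{L^2}.
\]
Thus $I_0=4\pi^2V_F/L$ is the free-electron amplitude used in Ref.~\cite{K96}.

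To each hop from $x$ to $x+1$ we assign a passing number $s$. It equals
$(\bar m_x+\bar m_{x+1})/2$ for a marked electron and $-(m_x+m_{x+1})/2$ for an
unmarked one. A complete passage of one electron past another of the other kind
takes two hops and has total passing number $\pm1$. Let $A_s$ be the part of
$-\sum_xc^\dagger_{x+1}t_xc_x$ with passing number $s$, and put
\begin{equation}
K=\sup_f\;2\sum_ss^2|\av{A_s}|,\qquad \eps=\frac{4\pi^2K}{N^2}.
\label{K}
\end{equation}
The average is taken in the equilibrium state; at $T=0$ the supremum includes all
ground states. The motion of the train has $s=0$ and does not contribute to $K$.

Our main result is the following. {\it For every ring (\ref{H}), every $U$ and
every $T\ge0$, the current satisfies
\begin{equation}
\int_0^1|I(f+M/N)-I(f)|^2df\le2I_0\min\big\{(q-1)\eps,\ \sqrt{2\eps I_0}\big\}.
\label{period}
\end{equation}
Furthermore, with $F(f)=\sum_lF_le^{2\pi ilf}$, for all $f$ and all integers $l,j$,}
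\begin{align}
4\sin^2(\pi lM/N)\,|F_l|&\le\eps,\label{harm}\\
|F(f+j/q)-F(f)|&\le\eps q^2/8,\label{orbit}\\
|I(f)|&\le I_0/q+\eps q^3/8.\label{ceil}
\end{align}

These inequalities are useful because $\eps\ll I_0$ at strong coupling, however
large the ring is. Below, $C$ denotes constants that depend only on $d$.
{\it For $U>0$ and $n\le1/2$, every ring (\ref{H}) has
\begin{equation}
\frac{\eps}{I_0}\le C\,\frac{t+W+T}{n^2U}.
\label{general}
\end{equation}
For the Hubbard ring with arbitrary site potentials ($d=2$, $t_x=t$, $V=0$), at
$T=0$, $U\ge t$ and $n\le1/2$, one has the sharper bound}
\begin{equation}
\frac{\eps}{I_0}\le C\alpha\Big(1+\frac W{tn^2}\Big)^{3/2},\qquad\alpha=\frac{tn}U .
\label{dilute}
\end{equation}
At $W=0$, Eqs.~(\ref{period}) and (\ref{dilute}) prove the periodicity found in
Ref.~\cite{K96}, for all $M$ and $N$ and with the same small parameter. They
extend it, with the same order of error, to potentials as large as the Fermi energy.

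The proof rests on an exact identity. Give each passage a phase $\theta$:
\[
H(f,\theta)=\sum_s\big(e^{2\pi if/L+i\theta s}A_s+e^{-2\pi if/L-i\theta s}A_s^\dagger\big)+H_0 ,
\]
and let $F(f,\theta)$ be the corresponding free energy. Define
\[
Q=\frac12\sum_{x,y=1}^L{\rm sgn}(x-y)\,m_x\bar m_y .
\]
Transformations generated by such operators were used by Schulz and Shastry to
solve models with correlated hopping \cite{SS}. Here $e^{2\pi iQ/N}$ plays the role
of the Lieb--Schultz--Mattis twist \cite{LSM}, applied to the order of the
electrons instead of their positions.

A hop $x\to x+1$ with $x<L$ changes $Q$ by exactly $s$. The hop $L\to1$ changes it
by $s+M-N$ for a marked electron and by $s+M$ for an unmarked one. The two extra
terms are equal modulo $N$. Conjugation by $e^{2\pi iQ/N}$ therefore multiplies
every forward hop by $e^{2\pi is/N}$, and the hops $L\to1$ of {\it both} kinds by a
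further factor $e^{2\pi i\nu}$. It leaves $H_0$ unchanged. The gauge transformation
$\exp(2\pi i\nu\sum_xxn_x/L)$ spreads the extra factor evenly over the bonds. Hence
\begin{equation}
F(f+M/N,\ \theta+2\pi/N)=F(f,\theta).
\label{identity}
\end{equation}
As usual, $F(f+1,\theta)=F(f,\theta)$ as well.

The variational principle gives $F(f,\theta)\le F(f)+\av{H(f,\theta)-H(f)}$. Add
these inequalities for $\theta=\pm2\pi/N$. The terms odd in $\theta$ cancel, and
$2-2\cos\theta s\le\theta^2s^2$. By (\ref{identity}),
\begin{equation}
\Delta(f)\equiv F(f+\nu)+F(f-\nu)-2F(f)\le\eps .
\label{second}
\end{equation}
We also use Bloch's argument \cite{Bloch}. Since $\|\partial_f^2H\|\le2I_0$, the
function $F-I_0f^2$ is a minimum of concave functions. So $F''\le2I_0$ (as a
measure if $T=0$), and periodicity gives $\max F-\min F\le I_0/4$.

The function $\eps-\Delta$ is nonnegative and has mean $\eps$. Its Fourier
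coefficients are therefore at most $\eps$ in modulus, which is (\ref{harm}).

By (\ref{second}) the sequence $F(f+p\nu)-\eps p^2/2$ is concave in the integer $p$.
Since $F(f+q\nu)=F(f)$, we get $F(f+p\nu)\ge F(f)-\eps p(q-p)/2$ for $0\le p\le q$.
The multiples of $\nu$ modulo 1 are the numbers $j/q$, and $f$ is arbitrary. This
gives (\ref{orbit}). Combining (\ref{orbit}) with
$F(f\pm1/q)\le F(f)\mp I(f)/q+I_0/q^2$ gives (\ref{ceil}).

To obtain (\ref{period}), note that for each integer $p\ge1$
\[
F(f+p\nu)+F(f-p\nu)-2F(f)=\sum_{|j|<p}(p-|j|)\Delta(f+j\nu)\le p\Delta(f)+(p^2-p)\eps .
\]
The left side vanishes for $p=q$ and is always at least $-I_0/2$. The choices
$p=q$ and $p=\lceil\sqrt{I_0/2\eps}\,\rceil$ show that $-\Delta$ is at most the
minimum in (\ref{period}). Integration by parts gives
\[
\int_0^1|I(f+\nu)-I(f)|^2df=\int_0^1\Delta\,F''df=\int_0^1(-\Delta)(2I_0-F'')\,df .
\]
The weight $2I_0-F''$ is nonnegative with integral $2I_0$, so (\ref{period}) follows.

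At positive temperature the period is much more accurate. For real $\theta,\eta$
let $\tilde H$ be the Hermitian part of $H(f,\theta+i\eta)$. It is $H(f,\theta)$
with $A_s$ replaced by $\cosh(\eta s)A_s$. Averaging in the equilibrium state of
$\tilde H$, put
\[
K_*=\sup_{f,\ \theta,\ |\eta|\le1}2\sum_ss^2\cosh(\eta s)|\av{A_s}|\ \ge K .
\]
{\it If $\kappa=\min(g,\,g^2T/K_*)\ge5$, then for all $f$ and $j$}
\begin{equation}
|F(f+j/q)-F(f)|\le5Te^{-\kappa/2}.
\label{expo}
\end{equation}

We use an imaginary twist, as in Ref.~\cite{KT}. Fix $f$. The function
$Z(\theta)=\Tr e^{-H(f,\theta)/T}$ is entire. Applying (\ref{identity}) $q$ times
shows that it has the period $2\pi/g$. Let $\bar Z$ be its maximum on the real axis.
Any matrix obeys $|\Tr e^B|\le\Tr e^{(B+B^\dagger)/2}$, as follows from Jensen's
inequality in an orthonormal basis in which $B$ is triangular. Since
$|\sinh a|\le|a|\cosh a$, the $\eta$-derivative of the free energy of $\tilde H$ is
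at most $K_*|\eta|$ in modulus. For $\eta=\kappa/g$ we thus have
\[
|Z(\theta\pm i\eta)|\le\bar Ze^{K_*\eta^2/2T}\le\bar Ze^{\kappa/2}.
\]
Shifting the contour bounds the coefficient of $e^{ipg\theta}$ in $Z$ by
$\bar Ze^{\kappa/2-|p|\kappa}$. These bounds sum over $p\ne0$ to
$\bar Z/\sinh(\kappa/2)$. Hence $Z\ge\bar Z[1-2/\sinh(\kappa/2)]$ on the real axis.
Now (\ref{expo}) follows from (\ref{identity}), because
$-\ln[1-2/\sinh(\kappa/2)]\le5e^{-\kappa/2}$ for $\kappa\ge5$.

Next we show that strong repulsion makes passages rare in any potential:
\begin{equation}
K_*\le CNt\,(t+W+T)/U\qquad(n\le1/2).
\label{Kbound}
\end{equation}
This implies (\ref{general}), since $\eps/I_0=K/(Ntn^2)$. It also shows that, at
fixed $n$, $q$, $W/t$ and $T/I_0$, the exponent $\kappa$ on a large ring grows at
least linearly in $U/t$.

Let $P_x=\one(n_x\ge2)$ and $D=\sum_x\av{P_x}$, with averages taken for $\tilde H$.
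A hop with $s\ne0$ leaves a multiply occupied slice or ends in one. So the term
$a$ of $A_s$ on the bond $(x,x+1)$ satisfies $a=aP_x+P_{x+1}a(1-P_x)$, and
\[
|\av a|\le Ct\Big(\sqrt{\av{n_{x+1}}\av{P_x}}+\sqrt{\av{P_{x+1}}\av{n_x}}\Big).
\]
Summing over $x$ and $|s|\le d$ gives $K_*\le Ct\sqrt{ND}$.

To bound $D$, take $x\ne y$, a state index $i$ and $2\le p\le d$, and set
\[
X=c^\dagger_{yi}c_{xi}\,\one(n_x=p)\,\one(n_y=0),\qquad Y=[\tilde H,X]+(p-1)UX .
\]
The $U$ term cancels in $Y$. Only $V$ and the terms touching $x$ or $y$ remain, so
$\|Y\|\le C(t+W)$. Also, $Y$ annihilates states in which the slices $x-1,x,x+1$ are
empty. In an eigenbasis of $\tilde H$ we have $Y_{ba}=[E_b-E_a+(p-1)U]X_{ba}$. If
$E_b-E_a\ge-U/2$, then $|X_{ba}|\le2|Y_{ba}|/U$. Otherwise the Gibbs weight of $a$
is at most $e^{-U/2T}$ times that of $b$. Therefore
\[
\av{X^\dagger X}\le\frac4{U^2}\av{Y^\dagger Y}+e^{-U/2T}\av{XX^\dagger}
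\le C\,\frac{(t+W+T)^2}{U^2}\,\av{n_{x-1}+n_x+n_{x+1}} .
\]
Sum over $x,y,i,p$. At least $L/2$ slices are empty in every configuration, so the
left side sums to at least $LD$. Hence $D\le CN(t+W+T)^2/U^2$, which proves
(\ref{Kbound}).

For the dilute bound (\ref{dilute}) we must also use that electrons rarely come
close to each other. Put $\mu=tn^2+W$. The claim is
$K\le CN(t^2/U)(\mu/t)^{3/2}$. We may assume that $\mu/t$ is below a small
numerical constant, since otherwise (\ref{Kbound}) suffices. Add $2t+W$ to the
energy of each electron, so that the kinetic and potential energies are nonnegative.

First, adding an electron to a ground state with fewer than $N$ electrons costs at
most $C\mu$. Let $b=\lfloor1/(10n)\rfloor$, and let $\rho_y$ be the distance from
site $y$ to the nearest electron. Let $\chi_y$ be $0$ for $\rho_y\le b$, $1$ for
$\rho_y\ge2b$, and linear in between. In each configuration $\chi_y=1$ on at least
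half of the sites, so $\av{\chi_y^2}\ge1/2$ for some $y$. At most eight hops from a
given configuration change $\chi_y$, each by at most $1/b$. Thus
\[
\av{\chi_y(H-E)\chi_y}=\tfrac12\av{[\chi_y,[H,\chi_y]]}\le4t/b^2,
\]
where $E$ is the energy of that ground state. After multiplication by $\chi_y$ the
interval $|x-y|\le b$ is empty. An electron placed in its lowest standing wave adds
at most $Ct/b^2+2W$, which proves the assertion. It follows that $E_N\le CN\mu$ and
$E_N-E_{N-2}\le C_1\mu$, where one electron of each spin is removed. We take the
numerical constant $C_1$ to be at least 200.

Second, for an $N$-electron ground state $\psi$, let
$\phi_{xy}=c_{x\uparrow}c_{y\downarrow}\psi$ and $u_r^2=\sum_x\|\phi_{x,x+r}\|^2$.
We derive a Schr\"odinger inequality for $u_r$ in the manner of Ref.~\cite{HO}.
With $h$ the one-electron Hamiltonian, commuting $H$ through the two operators gives
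\[
(E_N-H)\phi_{xy}=\sum_{x'}h_{xx'}\phi_{x'y}+\sum_{y'}h_{yy'}\phi_{xy'}
+U(\delta_{xy}+n_{x\downarrow}+n_{y\uparrow})\phi_{xy}.
\]
Take the scalar product with $\phi_{xy}$ and sum over $x$ at $y=x+r$. Use
$H\ge E_{N-2}$, drop the nonnegative potential and occupation terms, and apply the
Schwarz inequality to the hopping. With $2-2\cos\lambda=C_1\mu/2t$ the result is
\[
u_{r+1}+u_{r-1}\ge\big(2\cos\lambda+\delta_{r0}U/2t\big)u_r .
\]
Put $v_r=u_r+u_{-r}$. The case $r=0$ gives $v_0\le4tv_1/U$. It also gives
$v_0\le5v_1/6$, since $U\ge t$ and $\lambda$ is small. For
$1\le r\le\ell\equiv\lfloor1/\lambda\rfloor$ the Green function
$\sin(r\lambda)/\sin\lambda$ of the recursion is positive, so
\[
v_r\ge\frac{v_1\sin r\lambda-v_0\sin(r-1)\lambda}{\sin\lambda}\ge\frac{r\,v_1}{3\pi}.
\]
Hence $v_1^2\ell^3\le C\sum_{|r|\le\ell}u_r^2$. Since $\ell\le L/10$, the last sum
is the mean number of opposite-spin pairs within distance $\ell$.

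Third, this number is at most $CN$. Cut the ring into intervals of lengths between
$\ell$ and $2\ell$, holding $N_j$ electrons. There are at most $2\sum_jN_j^2$ such
pairs. Dropping the nonnegative kinetic terms of the cut bonds leaves in each
interval a kinetic energy $\mathcal T_j$, whose doubly degenerate levels are at
least $tp^2/\ell^2$, $p=0,1,\dots$. The Pauli principle gives
$N_j^2\le4N_j+4\ell^2\mathcal T_j/t$, and $\sum_j\av{\mathcal T_j}\le E_N\le CN\mu$.
As $\ell^2\mu/t\le C$, the count follows, and so $v_1^2\le CN(\mu/t)^{3/2}$.

Finally, a hop with $s\neq0$ converts an opposite-spin pair at distance 0 into one
at distance 1, or the reverse. The Schwarz inequality gives
$K\le Ctv_0v_1\le C(t^2/U)v_1^2$. This completes the proof of (\ref{dilute}).

So far we have bounded the violation of the period. We now show that the
oscillation itself survives disorder, at least in the limit $U\to\infty$ on a fixed
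ring. Take $d=2$, $V=0$, $T=0$ and even $N<L$, with arbitrary spin-independent
$t_x>0$ and $w_x$. Let $e(k)$ be the lowest energy, at momentum $k$ and with $M$
down spins, of the uniform Heisenberg ring
$H_s=\sum_{j=1}^N(\mathbf S_j\cdot\mathbf S_{j+1}-1/4)$.
{\it At the fluxes $f=l/N$,
\begin{equation}
F(f)=\mathcal E+J\,e(\pi-2\pi f)+O(U^{-2}).
\label{envelope}
\end{equation}
The disorder enters the first two terms only through $\mathcal E$ and $J>0$, which
are independent of $l$ and $M$, with $J\propto1/U$.} The remainder depends on the ring.

At $U=\infty$, label the states by the ordered positions and the sequence of spins
\cite{OS,EB}, and put the flux on the last bond. The hop $L\to1$ then carries the
factor $(-1)^{N-1}e^{2\pi if}R$, where $R$ shifts the spins cyclically. For
$R=e^{ik}$ this is a problem of hard-core bosons with boundary phase
$2\pi f+k-\pi$. Their configuration graph is connected and has a loop that crosses
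the last bond once. By the Perron--Frobenius theorem, the lowest energy
$\mathcal E$ is attained only at zero phase, by a unique positive normalized
function $\Phi$ of the occupied set. The ground states are thus $\Phi\otimes\xi$,
where $\xi$ is any spin state of momentum $k=\pi-2\pi f$.

The first correction is $-1/U$ times the squared norm of the doubly occupied part
of $H(\Phi\otimes\xi)$. Consider its component with site $x$ doubly occupied and
the other electrons on the set $B$. Up to a sign it equals
\[
a(x,B)=t_{x-1}\Phi(B\cup\{x-1,x\})+t_x\Phi(B\cup\{x,x+1\})
\]
times the antisymmetric contraction of two consecutive spins $j,j+1$ of $\xi$. Here
$\Phi=0$ on sets of fewer than $N$ sites. The formula also holds for $x=1$ and $x=L$,
because the boundary factor acts on $\xi$ as 1. The contraction has squared norm
$-2\av{\mathbf S_j\cdot\mathbf S_{j+1}-1/4}_\xi$. Since $\xi$ has a definite
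momentum, this equals $-2\av{H_s}_\xi/N$ for every $j$. Minimizing over $\xi$ proves
(\ref{envelope}), with
\[
J=\frac2{NU}\sum_{x,B}a(x,B)^2\ \ge\ \frac4{NU}\sum_xt_x^2\av{n_xn_{x+1}}_\Phi>0 .
\]
Thus $J$ is bounded below by an average of local pair densities, with no factor
for the transmission around the ring.

It remains to see that $e(k)$ is not flat. Des Cloizeaux and Pearson \cite{dCP}
found Bethe states with excitation energy $(\pi/2)|\sin k|$ as $N\to\infty$. We need
a lower bound valid for all states at finite $N$. {\it For even $N$, every
eigenstate of $H_s$ with momentum $k$ has energy}
\begin{equation}
E\ge-N\ln2+\frac\pi2|\sin k|-\frac{3N}{2(N^2-1)} .
\label{spinon}
\end{equation}

Let $\tau_S(z)={\rm tr}_a\prod_{j=1}^N(z+\frac12+2\mathbf S_a\cdot\mathbf S_j)$ be the
transfer matrix with auxiliary spin $S$. We use the following standard facts
\cite{fusion}. These matrices commute, and for even $N$ they obey
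$\tau_S(z)^\dagger=\tau_S(-1-\bar z)$. The matrix $\tau_{1/2}(0)$ is the shift, and
$\tau_{1/2}(0)^{-1}\tau_{1/2}'(0)=2H_s+N$. The fusion relation reads
\[
\tau_{1/2}(z)\,\tau_{1/2}(z-1)=(z^2-1)^N+z^N\tau_1(z-\tfrac12).
\]
Let $\Lambda(z)$ and $\Lambda_1(z)$ be the eigenvalues of $\tau_{1/2}$ and $\tau_1$
on a common eigenvector. Such vectors form a basis.

Each factor in $\tau_S$ is normal with eigenvalues $z\pm(S+\frac12)$. Therefore
$\|\tau_S(z)\|\le(2S+1)|iy+S+\frac12|^N$ for $z=iy$, and by the adjoint relation also
for $z=-1+iy$. It follows that
$\mathcal Y(z)=z^N\Lambda_1(z-\frac12)/(z^2-1)^N$ has modulus at most 3 on the lines
${\rm Re}\,z=\pm\frac12$. Between them it is bounded and analytic, with an $N$-fold
zero at $0$. The Schwarz lemma in the variable $\tan(\pi z/2)$ gives
$|\mathcal Y(iy)|\le3\tanh^N(\pi y/2)$. By the fusion relation,
\[
\ln|\Lambda(iy)|=\ln|\Lambda(-1+iy)|\le\beta(y)\equiv
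\frac N2\ln(1+y^2)+\frac12\ln\Big(1+3\tanh^N\frac{\pi y}2\Big).
\]

In the strip $-1<{\rm Re}\,z<0$, let $G$ be the analytic function, positive on the
real segment, for which $\ln|G|$ is the Poisson integral of $\beta$ over both edges:
\[
\ln G(-\delta)=\int_{-\infty}^{\infty}
\frac{\sin\pi\delta\,\cosh\pi y}{\sinh^2\pi y+\sin^2\pi\delta}\,\beta(y)\,dy .
\]
By the Phragm\'en--Lindel\"of principle, $|\Lambda/G|\le1$ in the strip. The values
of $\Lambda/G$ at $-\delta$ and $-1+\delta$ are complex conjugates, $\zeta$ and
$\bar\zeta$. The Schwarz--Pick inequality for these two points reads
\[
2|{\rm Im}\,\zeta|\tan\pi\delta\le1-|\zeta|^2 .
\]
As $\delta\to0$ we have $\zeta\to e^{\pm ik}$. Comparing the terms of first order in
$\delta$ and integrating by parts, we obtain
\[
\pi|\sin k|\le2E+N+\int_{-\infty}^\infty\frac{\beta'(y)}{\sinh\pi y}\,dy .
\]
The first term of $\beta$ contributes $N(2\ln2-1)$. With $v=\tanh(\pi y/2)$, the
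second contributes at most $\frac{3N}2\int_0^1v^{N-2}(1-v^2)\,dv=3N/(N^2-1)$. This
proves (\ref{spinon}).

Now let $M=N/2$, with $N=8,12,16,\dots$. This sector contains the ground state of
$H_s$. The infinite chain has energy $-\ln2$ per bond \cite{YY}. Restricting its
ground state to $N$ consecutive spins, and noting that the closing bond is
nonpositive, gives $\min_ke(k)\le-(N-1)\ln2$. By (\ref{spinon}),
$e(\pi/2)-\min_ke(k)\ge\pi/2-\ln2-4/21>2/3$. The twist of Ref.~\cite{LSM} shifts $k$
by $\pi$ at a cost of at most $\frac N2(1-\cos\frac{2\pi}N)\le\pi^2/N$. Hence,
{\it for every realization of the disorder, up to terms $O(U^{-2})$,}
\begin{equation}
F(\tfrac14)-\min_fF(f)\ge\tfrac23J,\qquad
\big|F(\tfrac lN+\tfrac12)-F(\tfrac lN)\big|\le\frac{\pi^2J}N .
\label{twosided}
\end{equation}
The half-flux envelope is therefore present, and its period is exact up to a
relative error $O(1/N)$ that does not depend on the disorder.

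If there are several conserved species, with populations $N_a$, each may be taken
as the marked one. The numbers $N_a/N$ generate all multiples of
$\gcd(N_1,N_2,\dots)/N$ modulo 1. This is then the period, and the error is at most
the sum of the errors (\ref{orbit}) or (\ref{expo}) for the separate species.

These results establish the fractional period proposed in Ref.~\cite{K96}. They do
not establish the proposed insensitivity of the {\it size} of the current to
disorder. At $U=\infty$ the reduction of Ref.~\cite{EB}, used above, shows that the
current never exceeds the maximal current of spinless electrons in the same
potential. Our lower bound (\ref{twosided}) takes $U\to\infty$ first, and we have no
such bound at fixed $U$ as $N\to\infty$. The errors in (\ref{period})--(\ref{ceil})
are absolute, so they do not determine the period once localization has made the
whole oscillation smaller than they are.

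For a large current the results give two experimental tests. By (\ref{ceil}), a
train with $M/N=1/3$ carries at most $I_0/3+27\eps/8$; the value of about $0.3I_0$
reported in Ref.~\cite{K96} is close to the leading term. By (\ref{harm}), in a
nearly unpolarized ring the harmonic of the current with a period of one flux
quantum has amplitude at most about $\pi\eps$, whatever the disorder. If spin is
conserved, a signal of order $I_0$ with that period therefore cannot be carried by
a train.

\begin{thebibliography}{99}
\bibitem{early} L.P. L\'evy {\it et al.}, Phys. Rev. Lett. {\bf64}, 2074 (1990);
V. Chandrasekhar {\it et al.}, {\it ibid.} {\bf67}, 3578 (1991);
D. Mailly, C. Chapelier and A. Benoit, {\it ibid.} {\bf70}, 2020 (1993).
\bibitem{later} A.C. Bleszynski-Jayich {\it et al.}, Science {\bf326}, 272 (2009);
H. Bluhm {\it et al.}, Phys. Rev. Lett. {\bf102}, 136802 (2009).
\bibitem{cold} J. Polo {\it et al.}, Phys. Rep. {\bf1137}, 1 (2025).
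\bibitem{oneN} F.V. Kusmartsev, J. Phys.: Condens. Matter {\bf3}, 3199 (1991);
N. Yu and M. Fowler, Phys. Rev. B {\bf45}, 11795 (1992).
\bibitem{EB} E. Eisenberg and R. Berkovits, cond-mat/9902053. For the
energy-minimizing flux of a disordered Hubbard ring see F. Nakano, math-ph/0006022.
\bibitem{Kfine} F.V. Kusmartsev, cond-mat/9406096 and cond-mat/9409063.
\bibitem{K96} F.V. Kusmartsev, {\it Enhancement of persistent current on
multichannel ring}, cond-mat/9605202.
\bibitem{SL} A. Seidel and D.-H. Lee, cond-mat/0312106.
\bibitem{KK} I.V. Krive and A.A. Krokhin, Phys. Rev. B {\bf55}, 10754 (1997).
\bibitem{SUN} W.J. Chetcuti, T. Haug, L.-C. Kwek and L. Amico,
SciPost Phys. {\bf12}, 033 (2022).
\bibitem{PA} O.I. P\^a\c tu and D.V. Averin, arXiv:2110.11983.
\bibitem{barrier} W. H\"ausler, Physica B {\bf222}, 43 (1996);
J. Polo, W.J. Chetcuti, A. Minguzzi, A. Osterloh and L. Amico, arXiv:2411.14546.
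\bibitem{anyon} W.J. Chetcuti, N. Goldman, P. Vignolo and A. Minguzzi,
arXiv:2608.05290.
\bibitem{SS} H.J. Schulz and B.S. Shastry, Phys. Rev. Lett. {\bf80}, 1924 (1998).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) {\bf16}, 407 (1961).
\bibitem{Bloch} D. Bohm, Phys. Rev. {\bf75}, 502 (1949);
H. Watanabe, J. Stat. Phys. {\bf177}, 717 (2019).
\bibitem{KT} O.A. McBryan and T. Spencer, Commun. Math. Phys. {\bf53}, 299 (1977);
T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf68}, 3248 (1992).
\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof,
Phys. Rev. A {\bf16}, 1782 (1977).
\bibitem{OS} M. Ogata and H. Shiba, Phys. Rev. B {\bf41}, 2326 (1990).
\bibitem{dCP} J. des Cloizeaux and J.J. Pearson, Phys. Rev. {\bf128}, 2131 (1962).
\bibitem{fusion} P.P. Kulish, N.Yu. Reshetikhin and E.K. Sklyanin,
Lett. Math. Phys. {\bf5}, 393 (1981); A.N. Kirillov and N.Yu. Reshetikhin,
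J. Phys. A {\bf20}, 1565 (1987). Fusion relations were used to compute finite-size
spectra by A. Kl\"umper and P.A. Pearce, Physica A {\bf183}, 304 (1992).
\bibitem{YY} L. Hulth\'en, Ark. Mat. Astron. Fys. {\bf26A}, No.~11 (1938);
C.N. Yang and C.P. Yang, Phys. Rev. {\bf150}, 321 and 327 (1966).
\end{thebibliography}
\end{document}
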